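\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\E}{E}
\newcommand{\snr}{\mathrm{SNR}}
\newcommand{\Ccm}{\mathrm{C}_{\rm cm}}

\begin{document}

\title{Bit-Interleaved Coded Modulation with Arbitrary Codes: The Binary Symmetric Channel Is the Worst Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An arbitrary binary code of length $n$, followed by a random bit interleaver, a scrambler and a mapper, is analyzed under joint decoding. The equivocation of the codeword is shown to be at most its value on the binary symmetric channel (BSC) that carries the same information per coded bit, plus $O(n^{4/5}\log n)$ bits. Nothing is assumed about the code, the constellation or the labeling, and a form of the bound holds for every channel, whatever its memory. It follows that all codes that achieve the capacity of the BSC also achieve the coded modulation capacity of every labeled constellation. For Reed--Muller codes this is proved with vanishing block error probability. In the wideband limit, no code needs more energy per bit with a zero-mean constellation than with BPSK. Once $o(n)$ parity checks are added, linear codes that achieve the capacity of the BSC attain the uniform-input information rate of every channel, and the uniform-input rate region of multiple-access channels without time sharing or rate splitting.
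\end{abstract}

\section{Introduction and Motivation}

Bit-interleaved coded modulation (BICM), due to Zehavi \cite{zehavi} and to Caire, Taricco and Biglieri \cite{ctb}, separates coding from modulation. A binary code is chosen with no regard to the constellation, and its bits are interleaved and mapped onto symbols. The usual receiver treats the bits of a symbol as independent \cite{revisited}, and the resulting BICM capacity generally falls short of the coded modulation capacity. Martinez, Guill\'en i F\`abregas, Caire and Willems \cite{wideband} determined the shortfall in the wideband regime of Verd\'u \cite{verdu}. It tends to 1.25\,dB for large Gray-mapped QAM, and it is 3.70\,dB for 8-PSK with set partitioning.

A receiver can be improved later, for instance by iterative demapping \cite{li}, whereas a transmitter is fixed by a standard. This raises a basic question. Does the separation itself cost anything? In other words, is a good binary code still good after it has been interleaved and mapped onto a constellation for which it was not designed?

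The positive answers known to us restrict the transmitter or the code. Multilevel coding \cite{wachsmann} and delayed BICM \cite{delayed} reach the coded modulation capacity by arranging the transmitter for successive decoding. The methods of Shulman and Feder \cite{shulman} and of Bennatan and Burshtein \cite{bennatan} need a distance spectrum close to that of a random code. Spatially coupled codes have been studied numerically with BICM \cite{yedla}. Reed--Muller codes achieve capacity on binary-input memoryless symmetric channels \cite{reeves,abbe}. Pfister, Kashyap, Chamberland and Reeves \cite{pfister} recently used their symmetry, together with block scrambling and interleaving, to reach the uniform-input capacity of indecomposable finite-state channels. The closest result that covers all codes is due to \c{S}a\c{s}o\u{g}lu \cite{sasoglu}: among binary-input memoryless symmetric channels of a given capacity, the binary symmetric channel (BSC) conveys the least information about any input. Its proof treats one independent channel use at a time, and so does not apply to bits that share a symbol.

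In this paper we show that the separation costs nothing, for any code. After interleaving and scrambling, the BSC is the worst of \emph{all} channels with a given information density, up to a term sublinear in the block length. The channel may have any output alphabet and any memory, and need not be stationary or ergodic. Any guarantee that a code has on the BSC therefore carries over to every modulation with a larger capacity per coded bit. In particular, the losses found in \cite{wideband} are entirely due to the receiver. We also obtain a strengthening of Mrs.\ Gerber's lemma \cite{wyner}, a block error coding theorem for Reed--Muller codes with any constellation, and coding theorems for channels with memory and for multiple access. Our results concern optimal decoding, and we make no claim about its complexity.

The paper has four further sections. Section~\ref{sec:model} fixes the model and the notation. Section~\ref{sec:worst} states the comparison with the BSC and specializes it to coded modulation and to the wideband regime. Section~\ref{sec:error} turns it into bounds on the error probability, and Section~\ref{sec:conc} concludes. All proofs are collected in the Appendices.

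\section{Model and Assumptions}
\label{sec:model}

Entropies are in bits, $\log$ is to base 2, and $a_+=\max\{a,0\}$. We write $h$ for the binary entropy function and $h^{-1}$ for its inverse, with values in $[0,\frac12]$.

The codeword $X$ is a random vector in $\{0,1\}^n$ with an arbitrary distribution. Whenever a code is named, $X$ is uniform on it. The interleaver $\Pi$ is a uniformly random permutation of $\{1,\dots,n\}$, and $X_\Pi=(X_{\Pi(1)},\dots,X_{\Pi(n)})$. The scrambler $D$ is uniform on $\{0,1\}^n$, as is customary for symmetrizing a modulation channel \cite{ctb,hou}. These three variables are independent, and the transmitted word is
\[
V=X_\Pi\oplus D .
\]
The channel, which includes the mapper, is any transition law from $V$ to an output $Y$. The receiver knows this law, $\Pi$ and $D$. Error probabilities are averaged over $\Pi$ and $D$, so for any given channel some fixed pair does at least as well. Since $D$ is uniform,
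\begin{equation}\label{eq:indep}
(V,Y)\text{ is independent of }(X,\Pi),\qquad D=V\oplus X_\Pi .
\end{equation}

The main example is \emph{coded modulation}. Here $n=mN$, after padding the code with zeros if necessary, and $V$ is cut into $N$ labels $B_k\in\{0,1\}^m$ that are sent over a memoryless channel. For a Gaussian channel with labeling $\gamma$,
\begin{equation}\label{eq:gauss}
y_k=h_k\sqrt{\snr}\,\gamma(B_k)+z_k ,
\end{equation}
where the $z_k$ are independent circularly symmetric complex Gaussian variables of unit variance, and the i.i.d.\ fading coefficients $h_k$ are part of the output. The coded modulation capacity $\Ccm$ is the mutual information between a uniform label and the corresponding output.

For a discrete variable $A$ and any variable $B$, let $\imath(A|B)=-\log P(A|B)$, evaluated at the random pair $(A,B)$. We abbreviate
\[
\imath=\imath(V|Y).
\]
When $V$ is uniform, $n-\imath$ is the information density of the channel.

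For $b\in[0,1]$, we denote by BSC$[b]$ the BSC with crossover probability $h^{-1}(b)$, whose capacity is $1-b$. Its noise vector is $Z^b$. The only property of the code that we use is its equivocation on the BSC,
\begin{equation}
g(b)=H(X\,|\,X\oplus Z^b).
\end{equation}
For $b>1$ we set $g(b)=g(1)=H(X)$.

\begin{proposition}\label{prop:g}
If $0\le b\le b'$, then $0\le g(b')-g(b)\le n(b'-b)$. If a linear code of length $n\geq2$ has maximum-likelihood block error probability at most $\frac12$ on BSC$[b]$, then $g(b)\le 2+2\sqrt{n\ln n}\,\log(n+1)$.
\end{proposition}
\begin{IEEEproof}
Deferred to Appendix~\ref{app:tools}.
\end{IEEEproof}

We call a sequence of codes \emph{$b$-reliable} if $g(b)=o(n)$. By Fano's inequality, this holds whenever the block or bit error probability on BSC$[b]$ vanishes. Codes whose rates tend to $R$ \emph{achieve the capacity of the BSC} if they are $b$-reliable for every $b<1-R$. By Proposition~\ref{prop:g}, they are then also $(1-R)$-reliable.

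\section{The Worst Channel for an Interleaved Code}
\label{sec:worst}

\subsection{Arbitrary Channels}

Our main result needs only \eqref{eq:indep}, and holds even if $V$ is not uniform.

\begin{theorem}\label{thm:main}
There is an absolute constant $c_0$ with the following property. For every $n\ge2$, every distribution of $X$, and every pair $(V,Y)$ satisfying \eqref{eq:indep},
\begin{equation}\label{eq:main}
H(X\,|\,Y,D,\Pi)\le \E\bigl[g(\imath/n)\bigr]+\Delta_n,\qquad \Delta_n=c_0\,n^{4/5}\log n .
\end{equation}
\end{theorem}
\begin{IEEEproof}
Deferred to Appendix~\ref{app:main}.
\end{IEEEproof}

The proof regards $V$ as a noise that is added to the code bits, and replaces it, one short block at a time, by independent noise. Such interpolations are familiar for random sparse-graph codes \cite{montanari05}. Here both the code and the noise are arbitrary, and all the randomness comes from the interleaver. We set aside a few random code positions and reveal some of them, which is the pinning device of \cite{montanari08,raghavendra}. The code bits that meet any one block then become almost independent of each other and of the noise, and Mrs.\ Gerber's lemma shows that independent noise is worse.

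The bound is attained by the BSC, up to $O(\Delta_n)$, for every code. The expectation cannot be moved inside $g$, as is seen from a channel that is perfect or useless with probability $\frac12$ each. Nor can the interleaver be omitted. Without it, a channel that outputs the syndrome of $V$ for a linear code of rate $R$ carries $n(1-R)$ bits, yet reveals nothing about $X$.

For capacity-achieving codes, the theorem determines the equivocation on all channels at once.

\begin{corollary}\label{cor:exact}
Every code of rate $R$ satisfies
\[
H(X|Y,D,\Pi)\ge\E[(\imath-n(1-R))_+]-\log e .
\]
If codes with rates tending to $R$ achieve the capacity of the BSC, then, uniformly over all channels,
\[
H(X|Y,D,\Pi)=\E\bigl[(\imath-n(1-R))_+\bigr]+o(n).
\]
\end{corollary}

Taking $Y$ constant gives an entropy inequality.

\begin{corollary}\label{cor:mgl}
Let $V$ be uniform on any set of $2^{nb}$ binary words, and independent of $(X,\Pi)$. Then
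\[
H(X_\Pi\oplus V\,|\,\Pi)\ge H(X\oplus Z^b)-\Delta_n .
\]
\end{corollary}

Mrs.\ Gerber's lemma \cite{wyner} and the binary entropy-power inequality of Shamai and Wyner \cite{shamai} bound the entropy of a sum by its value for two i.i.d.\ summands. Corollary~\ref{cor:mgl} replaces only one summand and leaves the other as it is, which is what makes it useful for codes. The corollaries of this section are proved in Appendix~\ref{app:cor}.

\subsection{Coded Modulation and the Wideband Regime}

On a memoryless channel, $\imath/n$ concentrates around $1-\Ccm/m$.

\begin{corollary}\label{cor:cm}
For every code, constellation and labeling,
\[
H(X|Y,D,\Pi)\le g\Bigl(1-\frac{\Ccm}{m}\Bigr)+\Delta_n+(m+3)\sqrt N .
\]
\end{corollary}

The labeling does not appear in this bound, because $\Ccm$ does not depend on it.

Consider now \eqref{eq:gauss} without fading, for a constellation with zero mean and unit energy. By \cite[Theorem~1]{wideband},
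\[
\Ccm\ln2=\snr+c_2\snr^2+o(\snr^2),\qquad c_2=-\tfrac12\bigl(1+|\E[\gamma(B)^2]|^2\bigr).
\]
At low SNR the BSC can be replaced by a more natural benchmark.

\begin{corollary}\label{cor:wide}
Let $c=(\Ccm\ln2)/m$ and $\sigma=c-c^2$. Let $Y'$ be the unquantized output when $X$ is sent with BPSK at signal-to-noise ratio $\sigma$. Then, for every code,
\[
H(X|Y,D,\Pi)\le H(X|Y')+\Delta_n+(m+3)\sqrt N .
\]
The energies per coded bit of the two systems are in the ratio
\begin{equation}\label{eq:ratio}
\frac{\snr}{m\sigma}=1+\Bigl(\frac1m-c_2\Bigr)\snr+o(\snr).
\end{equation}
\end{corollary}

Thus the energy per bit at which a long low-rate code works with BPSK is, in the wideband limit, sufficient for every such constellation and labeling. The code need not be close to capacity. Table~\ref{tab} sets this beside the losses of the usual receiver.

\begin{table}[ht]
\centering
\caption{Wideband loss relative to BPSK for Gray (GR), anti-Gray (A-GR) and set-partitioning (SP) labelings. The first row is obtained from \cite[Table~I]{wideband}.}
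\label{tab}
\begin{tabular}{lcccccc}
\toprule
&\multicolumn{2}{c}{QPSK}&\multicolumn{2}{c}{8-PSK}&\multicolumn{2}{c}{16-QAM}\\
&GR&A-GR&GR&SP&GR&SP\\
\midrule
Bit-wise receiver, loss in BICM capacity (dB)&0&3.01&0.69&3.70&0.97&3.01\\
Joint receiver, bound on the loss for every code (dB)&0&0&0&0&0&0\\
Coefficient of $\snr$ in \eqref{eq:ratio}&1&1&5/6&5/6&3/4&3/4\\
\bottomrule
\end{tabular}
\end{table}

\section{Error Probability}
\label{sec:error}

An equivocation of $o(n)$ bits confines the codeword to a list of size $2^{o(n)}$. In this section we remove the remaining ambiguity.

\subsection{Coded Modulation}

Assume that different labels give different output distributions. There is then a number $\zeta\in(0,1)$ that bounds the Bhattacharyya coefficient of every pair of them. This is the case in \eqref{eq:gauss} if $\snr>0$, the constellation points are distinct, and the fading is not identically zero. Under this assumption the code needs no modification.

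\begin{theorem}\label{thm:cm}
Fix such a coded modulation channel, and let $1-\Ccm/m<b\le1$.
\begin{enumerate}
\item For every $b$-reliable sequence of codes, the bit error rate of maximum a posteriori (MAP) decoding tends to zero.
\item Suppose that the codes are linear, with maximum-likelihood block error probability at most $\frac12$ on BSC$[b]$. If $A_w$ is the number of codewords of weight $w$, the MAP block error probability satisfies
\begin{equation}\label{eq:block}
P_e\le\sum_{1\le w\le n^{9/10}}A_w\,\zeta^{w/m}+o(1).
\end{equation}
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Deferred to Appendix~\ref{app:cm}.
\end{IEEEproof}

Hence codes of rate $R$ that achieve the capacity of the BSC have vanishing bit error rate whenever $mR<\Ccm$. The sum in \eqref{eq:block} is zero if the minimum distance exceeds $n^{9/10}$. It also vanishes for some codes of much smaller distance.

\begin{corollary}\label{cor:rm}
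On any such channel, Reed--Muller codes of growing length whose rates tend to $R\in(0,\Ccm/m)$ have vanishing block error probability.
\end{corollary}
\begin{IEEEproof}
Deferred to Appendix~\ref{app:rm}.
\end{IEEEproof}

\subsection{Channels with Memory and Multiple Access}

On an arbitrary channel, some modification of the code is unavoidable. The channel that outputs $V$ or its complement with equal probability has $\imath=1$, and yet it defeats every linear code that contains the all-ones word. We show that $o(n)$ further parity checks always suffice.

We allow a fixed number $J$ of users, with independent codewords, interleavers and scramblers. User $j$ transmits $V_j\in\{0,1\}^n$, and the output $Y$ depends on $(V_1,\dots,V_J)$ in an arbitrary way. For $S\subseteq\{1,\dots,J\}$, let $\imath_S=\imath(V_S|V_{S^c},Y)$.

\begin{theorem}\label{thm:mac}
Let user $j$ have a $b_j$-reliable sequence of linear codes. There are sequences $\kappa_n=o(n)$ and $\epsilon_n\to0$, which do not depend on the channel, with the following property. If $\kappa_n$ independent, uniformly random parity checks are added to each code, the average MAP block error probability on every channel satisfies
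\begin{equation}\label{eq:mac}
P_e\le\Pr\Bigl\{\imath_S>n\sum_{j\in S}b_j\ \text{ for some nonempty }S\Bigr\}+\epsilon_n .
\end{equation}
\end{theorem}
\begin{IEEEproof}
Deferred to Appendix~\ref{app:mac}.
\end{IEEEproof}

For one user whose codes achieve the capacity of the BSC, we may take $b_1=1-R$, which gives
\[
P_e\le\Pr\{n-\imath<nR\}+\epsilon_n .
\]
This is essentially the best possible. In the model of Section~\ref{sec:model}, every code of rate $R$ satisfies
\begin{equation}\label{eq:converse}
P_e\ge\Pr\{n-\imath<nR-2t\}-2^{1-t}\qquad\text{for all }t>0,
\end{equation}
a form of the bound of Verd\'u and Han \cite{han} that we derive in Appendix~\ref{app:cor}. The codes therefore achieve the limit inferior in probability of the normalized information density, on any channel with uniform inputs. This covers intersymbol interference, correlated or unknown fading, and insertions and deletions. The mapper may be many-to-one, so shaped inputs are covered too.

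On a memoryless multiple-access channel with $m$-bit labels, take $b_j=1-R_j$. By the law of large numbers, the right side of \eqref{eq:mac} vanishes whenever $m\sum_{j\in S}R_j<I(B_S;Y|B_{S^c})$ for all nonempty $S$. The whole uniform-input region is thus achieved by single-user codes designed for the BSC.

\section{Conclusions}
\label{sec:conc}

We have shown that, for every binary code, random interleaving and scrambling make every channel at least as informative as the BSC with the same information density, up to a sublinear term. Under joint decoding, a code designed for the BSC alone can therefore be combined with any constellation and labeling without loss. With a vanishing fraction of extra parity checks, a linear one can also be used on channels with memory and for multiple access.

We have not tried to optimize the exponent $4/5$ in Theorem~\ref{thm:main}. It remains open when an efficient decoder for the BSC can be turned into an efficient joint decoder for the same transmitter.

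\appendices

\section{Standard Tools and Proof of Proposition~\ref{prop:g}}
\label{app:tools}

We use four known facts.

\emph{(F1) Mrs.\ Gerber's lemma \cite{wyner}.} Let $\varphi(q,b)$ be the entropy of the output of BSC$[b]$ for a Bernoulli$(q)$ input. Then $\varphi(q,b)$ is convex and nondecreasing in $b\in[0,1]$. Moreover, $\varphi(q,b)-b$ is nonincreasing in $b$, since it is the mutual information of this channel.

\emph{(F2) More capable channels \cite{korner}.} Suppose that a binary-input channel $Q$ has at least the mutual information of $Q'$ for every input distribution. Then the equivocation of any $X\in\{0,1\}^n$ after $n$ uses of $Q$ is at most that after $n$ uses of $Q'$. To see this, exchange the channels one coordinate at a time, and apply the hypothesis conditionally on the other outputs.

\emph{(F3) Marton's inequality \cite{marton}.} Let $\mu$ and $\nu$ be distributions on $\{0,1\}^\ell$, with $\nu$ a product distribution and with divergence $\delta$ of $\mu$ from $\nu$. They have a coupling whose expected Hamming distance is at most $\sqrt{\ell\delta/2}$. This is usually stated in nats, and is weaker in bits. As a consequence, if $\nu(\Omega)\ge\frac12$ and $\ell\geq 2$, a sample from $\nu$ lies within distance $2\sqrt{\ell\ln\ell}$ of $\Omega$ with probability at least $1-1/\ell$.

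\emph{(F4) Tails of self-information.} If nonnegative weights $Q(a)$ sum to at most 1, then
\[
\Pr\{P(A|B)<2^{-t}Q(A)\}\le2^{-t}.
\]
In particular, if $A$ takes at most $2^s$ values given $B$, then $\Pr\{\imath(A|B)>s+t\}\le2^{-t}$ and $\E[(\imath(A|B)-s)_+]\le\log e$.

We now prove Proposition~\ref{prop:g}. For $b\le b'\le1$, the channel BSC$[b']$ is BSC$[b]$ followed by independent noise. Hence both $g(b)$ and $H(X\oplus Z^b)$ are nondecreasing in $b$. The first claim follows from
\begin{equation}\label{eq:gid}
g(b)=H(X)+nb-H(X\oplus Z^b).
\end{equation}

For the second claim, let $\Omega$ contain one minimum-weight word from each coset, so that $\Pr\{Z^b\in\Omega\}\ge\frac12$. Put $\rho=2\sqrt{n\ln n}$. By (F3), except with probability $1/n$, we can write $Z^b=z\oplus u$ with $z\in\Omega$ and $u$ of weight at most $\rho$. The output and $u$ determine the coset of $z$, hence $z$, hence $X$. There are at most $(n+1)^\rho$ choices of $u$. Therefore $g(b)\le1+n\cdot\frac1n+\rho\log(n+1)$.

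\section{Proof of Theorem~\ref{thm:main}}
\label{app:main}

Fix positive integers $\ell,K,M$ with $(K+M)\ell\le n$. In this appendix, $V_1,\dots,V_K$ are the first $K$ blocks of $\ell$ bits of $V$, and $V_{<k}=(V_1,\dots,V_{k-1})$. Let $\xi(t)=h(\min\{t,\frac12\})$, and note that $t\mapsto\xi(\sqrt t)$ is concave and nondecreasing. We first treat a special case with no output $Y$.

\begin{lemma}\label{lem:core}
Let $V$ be independent of $(X,\Pi)$, and let $D=V\oplus X_\Pi$. Let $b_1,\dots,b_K\in[0,1]$ have mean $b$. Suppose that
\begin{equation}\label{eq:hyp}
H(V_k\,|\,V_{<k}=v)\le\ell b_k
\end{equation}
for all $k$ and all $v$ of positive probability. Then
\[
H(X|D,\Pi)\le g(b)+n\,\xi(M^{-1/2})+M\ell+(n-K\ell)+\sqrt{nK}.
\]
\end{lemma}

The proof of the lemma takes up the next four subsections.

\subsection{Intermediate Channels}

Cut the sequence $\Pi(1),\Pi(2),\dots$ into ordered $\ell$-tuples $T_1,\dots,T_K,P_1,\dots,P_M$, ignoring any remainder. The $k$-th block of $D$ is $D_k=X_{T_k}\oplus V_k$. Let $\tilde D_k=X_{T_k}\oplus Z_k$, where $Z_k$ consists of $\ell$ i.i.d.\ bits of entropy $b_k$ and is independent of everything else. For $0\le k\le K$ and $0\le s<M$, define
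\[
G_{k,s}=H\bigl(X\,\big|\,D_1,\dots,D_k,\tilde D_{k+1},\dots,\tilde D_K,\;X_{P_1},\dots,X_{P_s},\;\Pi\bigr).
\]
Discarding observations cannot decrease the equivocation, and revealing $s\ell$ bits decreases it by at most $s\ell$. Hence
\begin{equation}\label{eq:ends}
H(X|D,\Pi)\le G_{K,s}+M\ell,\qquad G_{0,s}\le H(X|\tilde D_1,\dots,\tilde D_K,\Pi).
\end{equation}

\subsection{Replacing One Block}

Fix $k\ge1$ and $s$, and let
\[
U=(D_1,\dots,D_{k-1},\tilde D_{k+1},\dots,\tilde D_K),\qquad O_s=(U,X_{P_1},\dots,X_{P_s}).
\]
Given $X$ and $\Pi$, observing $O_s$ amounts to observing $V_{<k}$ and $Z_{k+1},\dots,Z_K$. Thus $H(D_k|X,O_s,\Pi)=H(V_k|V_{<k})$ and $H(\tilde D_k|X,O_s,\Pi)=\ell b_k$. It follows that
\begin{align}
G_{k,s}-G_{k-1,s}&=I(X;\tilde D_k|O_s,\Pi)-I(X;D_k|O_s,\Pi)\notag\\
&=\bigl[H(\tilde D_k|O_s,\Pi)-\ell b_k\bigr]-\bigl[H(D_k|O_s,\Pi)-H(V_k|V_{<k})\bigr].\label{eq:step}
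\end{align}

Let $\Theta$ consist of the tuples $T_j$, $j\ne k$, and $P_1,\dots,P_s$. Let $F$ be the set of positions that do not occur in $\Theta$. The observation $O_s$ depends on $\Pi$ only through $\Theta$. Denote a value of $(O_s,\Theta)$ by $\omega$. Given $\omega$, the rest of $\Pi$ is independent of $(X,V)$, and each of $T_k$ and $P_{s+1}$ is a uniformly random ordered $\ell$-tuple of distinct elements of $F$.

In what follows, an entropy conditioned on $\omega$ is taken at that fixed value. Put
\[
q_i=\Pr\{X_i=1|\omega\},\qquad \Phi_\omega(\beta)=\frac1{|F|}\sum_{i\in F}\varphi(q_i,\beta).
\]
The function $\Phi_\omega$ inherits the properties in (F1). By subadditivity of entropy,
\begin{equation}\label{eq:upper}
H(\tilde D_k|O_s,\Pi)\le\ell\,\E[\Phi_\omega(b_k)].
\end{equation}

For a lower bound on $H(D_k|O_s,\Pi)$, fix $\omega$ and $T_k=\tau$, and let
\begin{equation}\label{eq:delta}
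\delta(\omega,\tau)=\sum_{i\in\tau}H(X_i|\omega)-H(X_\tau|V_k,\omega).
\end{equation}
This is the divergence of the law of $X_\tau$ given $(V_k,\omega)$ from the product of the laws Bernoulli$(q_i)$, $i\in\tau$, averaged over $V_k$. Apply (F3) for each value of $V_k$, followed by Jensen's inequality. We obtain a vector $\hat X$ such that, given $\omega$:
\begin{itemize}
\item $\hat X$ has this product law and is independent of $V_k$;
\item the expected distance between $\hat X$ and $X_\tau$ is at most $\sqrt{\ell\delta(\omega,\tau)/2}$.
\end{itemize}
By subadditivity and the concavity of $h$, the second property bounds the entropy of $\hat X\oplus X_\tau$. Hence
\begin{equation}\label{eq:couple}
H(X_\tau\oplus V_k|\omega)\ge H(\hat X\oplus V_k|\omega)-\ell\,\xi\Bigl(\sqrt{\delta(\omega,\tau)/(2\ell)}\Bigr).
\end{equation}

Let $V_{k,a}$ be the $a$-th bit of $V_k$, and let $\beta_a=H(V_{k,a}|V_{k,<a},\omega)$. Use the chain rule, conditioning the $a$-th term further on $\hat X_{<a}$ and $V_{k,<a}$. The first property and the convexity in (F1) give
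\[
H(\hat X\oplus V_k|\omega)\ge\sum_{a=1}^\ell H(\hat X_a\oplus V_{k,a}|V_{k,<a},\omega)\ge\sum_{a=1}^\ell\varphi(q_{\tau(a)},\beta_a).
\]
The numbers $\beta_a$ do not depend on $\tau$, and each $\tau(a)$ is uniform on $F$. The average over $\tau$ of the last sum is therefore
\begin{equation}\label{eq:avg}
\sum_{a=1}^\ell\Phi_\omega(\beta_a)\ge\ell\,\Phi_\omega\Bigl(\frac{H(V_k|\omega)}{\ell}\Bigr)\ge\ell\,\Phi_\omega(\beta(\omega)),
\qquad \beta(\omega)=\frac{H(V_k|V_{<k},\omega)}\ell .
\end{equation}

Now $(O_s,\Theta)$ is a function of $V_{<k}$ and of variables independent of $V$. It is thus independent of $V_k$ given $V_{<k}$, and $\ell\beta(\omega)$ is an average of the entropies in \eqref{eq:hyp}. Consequently $\beta(\omega)\le b_k$ for every $\omega$, and $\ell\E[\beta(\omega)]=H(V_k|V_{<k})$. The last property in (F1) gives
\[
\Phi_\omega(\beta(\omega))-\beta(\omega)\ge\Phi_\omega(b_k)-b_k .
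\]

Let $\delta_{k,s}=\E[\delta(\omega,\tau)]$. Averaging \eqref{eq:couple} and using \eqref{eq:avg}, we find
\[
H(D_k|O_s,\Pi)-H(V_k|V_{<k})\ge\ell\,\E[\Phi_\omega(b_k)]-\ell b_k-\ell\,\xi\Bigl(\sqrt{\delta_{k,s}/(2\ell)}\Bigr).
\]
Together with \eqref{eq:step} and \eqref{eq:upper}, this yields
\begin{equation}\label{eq:oneblock}
G_{k,s}-G_{k-1,s}\le\ell\,\xi\Bigl(\sqrt{\delta_{k,s}/(2\ell)}\Bigr).
\end{equation}

\subsection{Averaging over the Revealed Positions}

Keep $k$ fixed. Since $P_{s+1}$ has the same conditional law as $T_k$, we may evaluate \eqref{eq:delta} at $\tau=P_{s+1}$. This gives
\begin{equation}\label{eq:split}
\delta_{k,s}=\Bigl[\sum_{a=1}^\ell H(X_{P_{s+1}(a)}|O_s,\Pi)-H(X_{P_{s+1}}|O_s,\Pi)\Bigr]+I(X_{P_{s+1}};V_k|O_s,\Pi).
\end{equation}
By the chain rule, the last terms add up over $s$ to $I(X_{P_1},\dots,X_{P_M};V_k|U,\Pi)\le\ell$.

For the bracket, list the entries of $P_1,\dots,P_M$ in order as $i_1,\dots,i_{M\ell}$. Define
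\[
\eta_j=H(X_{i_{j+1}}|U,X_{i_1},\dots,X_{i_j},\Pi),\quad 0\le j<M\ell,
\]
and $\eta_{M\ell}=0$. Given the tuples $T_j$, $j\neq k$, these positions are exchangeable and independent of $(X,U)$. Since conditioning reduces entropy, $\eta_j$ is nonincreasing. The bracket in \eqref{eq:split} equals
\[
\ell\eta_{s\ell}-\sum_{a=0}^{\ell-1}\eta_{s\ell+a}\le\ell(\eta_{s\ell}-\eta_{(s+1)\ell}),
\]
and these bounds add up over $s$ to $\ell\eta_0\le\ell$. Hence $\sum_{s=0}^{M-1}\delta_{k,s}\le2\ell$.

Now average \eqref{eq:oneblock} over $s$, use concavity, and sum over $k$. With \eqref{eq:ends}, we obtain
\begin{equation}\label{eq:toindep}
H(X|D,\Pi)\le H(X|\tilde D_1,\dots,\tilde D_K,\Pi)+n\,\xi(M^{-1/2})+M\ell .
\end{equation}

\subsection{From Independent Noise to the BSC}

On the right side of \eqref{eq:toindep}, the code positions are divided at random into $K$ classes of size $\ell$ and an unobserved remainder. Class $k$ is observed through BSC$[b_k]$. Compare this with a second assignment, in which each position chooses one of the $K$ classes independently and uniformly. Its class sizes $N_k$ are binomial with mean $n/K\geq\ell$.

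To couple the assignments, start from the second one. Keep $\min\{N_k,\ell\}$ randomly chosen positions in each class, and redistribute the others at random to obtain the sizes of the first assignment. By symmetry, the result has the law of the first assignment. The expected number of redistributed positions is
\[
\sum_k\E[(N_k-\ell)_+]\le n-K\ell+\sqrt{nK}.
\]
Each of them accounts for at most one bit of information.

The second assignment defines a memoryless channel that chooses $k$ uniformly, reveals it, and applies BSC$[b_k]$. For a Bernoulli$(q)$ input, its mutual information is
\[
\frac1K\sum_k[\varphi(q,b_k)-b_k]\ge\varphi(q,b)-b
\]
by (F1). By (F2), its equivocation is at most $g(b)$. Therefore
\[
H(X|\tilde D_1,\dots,\tilde D_K,\Pi)\le g(b)+n-K\ell+\sqrt{nK},
\]
which with \eqref{eq:toindep} proves Lemma~\ref{lem:core}.

\subsection{The General Case}

Let $\Lambda_k=\lceil\imath(V_k|V_{<k},Y)\rceil$ and $\Lambda=(\Lambda_1,\dots,\Lambda_K)$. Each $\Lambda_k$ is a nonnegative integer with mean at most $\ell+1$. The geometric law maximizes entropy for a given mean, so $H(\Lambda)\le K\log(e(\ell+2))$.

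Condition on $Y=y$ and $\Lambda=\lambda$. As $\Lambda$ is a function of $(V,Y)$, the vector $V$ remains independent of $(X,\Pi)$, and the law of $(X,\Pi)$ is unchanged. Given also $V_{<k}=v$, the block $V_k$ can only take values whose original conditional probability given $(v,y)$ is at least $2^{-\lambda_k}$. There are at most $2^{\lambda_k}$ such values. Hence \eqref{eq:hyp} holds with $b_k=\min\{\lambda_k/\ell,1\}$.

Since $\sum_k\imath(V_k|V_{<k},Y)\le\imath$, the mean $b$ of these numbers satisfies
\[
nb\le\sum_k\lambda_k+n-K\ell\le\imath+K+n-K\ell .
\]
By Proposition~\ref{prop:g}, $g(b)\le g(\imath/n)+K+n-K\ell$. Apply Lemma~\ref{lem:core}, average over $(Y,\Lambda)$, and use $H(X|Y,D,\Pi)\le H(X|Y,\Lambda,D,\Pi)+H(\Lambda)$. The result is
\begin{align*}
H(X|Y,D,\Pi)\le{}&\E[g(\imath/n)]+n\,\xi(M^{-1/2})+M\ell+2(n-K\ell)\\
&+\sqrt{nK}+K+K\log(e(\ell+2)).
\end{align*}

Finally, choose $\ell=M=\lfloor n^{2/5}\rfloor$ and $K=\lfloor n/\ell\rfloor-M$, which is positive for large $n$. Then $n-K\ell\le2n^{4/5}$, $K\le2n^{3/5}$ and $\xi(M^{-1/2})=O(n^{-1/5}\log n)$. All the error terms are thus $O(n^{4/5}\log n)$. The finitely many remaining values of $n$ are covered by increasing $c_0$.

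\section{Proofs of Corollaries~\ref{cor:exact}--\ref{cor:wide}}
\label{app:cor}

\emph{Corollary~\ref{cor:exact} and the bound \eqref{eq:converse}.} Given $(D,\Pi)$, the words $X$ and $V$ determine each other. For a code of rate $R$, we have $P(D|V,Y,\Pi)=2^{-nR}$. Bayes' rule gives
\[
\imath(X|Y,D,\Pi)=\imath-n(1-R)-\Xi,\qquad \Xi=\imath(D|Y,\Pi)-n .
\]
By (F4), $\Pr\{\Xi>t\}\le2^{-t}$ and $\E[\Xi_+]\le\log e$. The left side is nonnegative, so it is at least $(\imath-n(1-R))_+-\Xi_+$. Taking expectations gives the lower bound.

If $\imath>n(1-R)+2t$ and $\Xi\le t$, the true codeword has posterior probability below $2^{-t}$. A decoder outputs such a word and is correct with probability at most $2^{-t}$. This proves \eqref{eq:converse}.

For the upper bound in the corollary, Proposition~\ref{prop:g} gives $g(\imath/n)\le g(1-R)+(\imath-n(1-R))_+$. Now use Theorem~\ref{thm:main} and $g(1-R)=o(n)$.

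\emph{Corollary~\ref{cor:mgl}.} Here $\imath=nb$ and $H(D|\Pi)=H(X)+nb-H(X|D,\Pi)$. Combine Theorem~\ref{thm:main} with \eqref{eq:gid}.

\emph{Corollary~\ref{cor:cm}.} The variable $\imath$ is a sum of $N$ i.i.d.\ nonnegative terms of mean $m-\Ccm$. By the tail bound in (F4), each has root mean square at most $m+\sqrt2\log e<m+3$. Proposition~\ref{prop:g} then gives
\[
\E[g(\imath/n)]\le g(1-\Ccm/m)+\E|\imath-\E\imath|\le g(1-\Ccm/m)+(m+3)\sqrt N .
\]

\emph{Corollary~\ref{cor:wide}.} In this paragraph information is in nats. Let the BSC of capacity $c$ have crossover probability $(1-\theta)/2$. Then
\[
c=\sum_{j\ge1}\frac{\theta^{2j}}{2j(2j-1)}\le\frac{\theta^2}2+\Bigl(\ln2-\frac12\Bigr)\theta^4\le\frac{\theta^2}2+c^2 ,
\]
where the last step uses $\theta^2/2\le c$. Hence $\theta^2/2\ge\sigma$.

Consider an input on $\{\pm1\}$ with variance $v$. By Pinsker's inequality, this BSC conveys at least $\theta^2v/2\ge\sigma v$. BPSK conveys at most $\frac12\ln(1+2\sigma v)\le\sigma v$. By (F2), $g(1-\Ccm/m)\le H(X|Y')$, and Corollary~\ref{cor:cm} applies. The expansion \eqref{eq:ratio} follows by substituting that of $\Ccm$ into $\sigma=c(1-c)$.

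\section{Proof of Theorem~\ref{thm:cm}}
\label{app:cm}

Choose an integer $L$ with $1-(1-1/L)\Ccm/m<b$. Divide the $N$ symbols into $L$ groups of at most $\lceil N/L\rceil$ symbols each. We estimate each group with the help of the others.

Fix a group, and let $Y^-$ be the outputs outside it. The variable $\imath(V|Y^-)$ is a sum of independent terms with bounded variances, and its mean is at most $n[1-(1-1/L)\Ccm/m]+m$. By Chebyshev's inequality, it exceeds $nb$ with probability $O(1/n)$. Since $g\le n$, Theorem~\ref{thm:main} gives
\[
H(X|Y^-,D,\Pi)\le E_n,\qquad E_n=g(b)+\Delta_n+O(1).
\]

Choose $t=t_n=o(n)$ with $E_n/t\to0$. Under the hypothesis of part~2, Proposition~\ref{prop:g} allows $t=n^{17/20}$. List the codewords whose posterior probability given $(Y^-,D,\Pi)$ is at least $2^{-t}$. The list has at most $2^t$ entries. By Markov's inequality, it contains $X$ except with probability $E_n/t$.

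From the list, select a word that maximizes the likelihood of the outputs inside the group. These outputs are independent of $Y^-$ given $(X,D,\Pi)$. Consider a word whose labels differ from the true ones in at least $u$ symbols of the group. By the Bhattacharyya bound, its likelihood is at least that of $X$ with probability at most $\zeta^u$. Take $u=2t/\log(1/\zeta)$. By the union bound, no such word of the list beats or ties $X$, except with probability $2^{-t}$.

We thus recover the code bits of the group with at most $mu$ errors. Doing so for all $L$ groups produces a word $\hat x$ at distance $O(t)=o(n)$ from $X$, with probability tending to one. Bit-wise MAP decoding does at least as well, which proves part~1.

For part~2, this distance is below $\frac12n^{9/10}$ for large $n$. Decode to the most likely codeword within distance $\frac12n^{9/10}$ of $\hat x$. If $X$ is among these candidates, an error requires a codeword at some distance $1\le w\le n^{9/10}$ from $X$ whose likelihood is at least that of $X$. Such a word changes at least $w/m$ labels, so this has probability at most $\zeta^{w/m}$. The union bound gives \eqref{eq:block}, and MAP decoding does at least as well.

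\section{Proof of Corollary~\ref{cor:rm}}
\label{app:rm}

Choose $b$ with $1-\Ccm/m<b<1-R$. Abbe and Sandon \cite{abbe} proved that Reed--Muller codes of growing length, with limiting rate below the capacity of a BSC, have vanishing block error probability on it. Hence part~2 of Theorem~\ref{thm:cm} applies.

It remains to bound the sum in \eqref{eq:block}. An estimate of this kind appears in \cite{kudekar}. We include a short derivation, following Kaufman, Lovett and Porat \cite{klp}.

Let the code consist of the polynomials of degree at most $r$ in $u$ binary variables, so that $n=2^u$ before padding. Since $0<R<1$, we have $r=u/2+O(\sqrt u)$. Let $f$ be a codeword of weight $w$, with $2^{u-r}\le w\le2n^{9/10}$. The lower limit is the minimum distance, and the factor 2 allows for padding. Define $k$ by $2^{u-k-3}<w\le2^{u-k-2}$, so that $u/10-4\le k\le r-2$.

For independent uniform $a_1,\dots,a_k\in\mathbb F_2^u$, consider the derivative
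\[
f_a(x)=\sum_{S\subseteq\{1,\dots,k\}}f\Bigl(x+\sum_{i\in S}a_i\Bigr).
\]
For each $x$, it differs from $f(x)$ with probability at most $2^kw/n\le\frac14$. By Hoeffding's inequality, at least half of $8u$ independent derivatives are wrong at $x$ with probability at most $e^{-u}<2^{-u}$. Hence $f$ is the pointwise majority of some $8u$ of its derivatives.

Each derivative has degree at most $r-k$ and is invariant under shifts by the $a_i$. It is zero if the $a_i$ are linearly dependent. It is therefore specified by the $a_i$ and by a polynomial of degree at most $r-k$ in $u-k$ variables. Consequently,
\[
\log A_w\le8u\Bigl(uk+\sum_{j\le r-k}\binom{u-k}{j}\Bigr).
\]

For large $u$, we have $(u-k)/2-(r-k)\ge u/21$. By Hoeffding's inequality, the binomial sum is at most $2^{u-k}e^{-u/221}\le8w\,e^{-u/221}$. Since $w\ge2^{u/2-O(\sqrt u)}$, it follows that $\log A_w=o(w)$, uniformly over the range of $w$. The sum in \eqref{eq:block} therefore tends to zero.

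\section{Proof of Theorem~\ref{thm:mac}}
\label{app:mac}

We first derive a pointwise form of Theorem~\ref{thm:main} for one user.

\begin{lemma}\label{lem:point}
Assume \eqref{eq:indep}, and let $b\in[0,1]$ and $t\ge2+\log(2n+1)$. Then
\[
\imath(V|Y,D,\Pi)\le(\imath-nb)_++3t,
\]
except with probability $(g(b)+\Delta_n+2)/t+2^{-t}+2^{-n}$.
\end{lemma}
\begin{IEEEproof}
Let $\lambda=\lceil\imath\rceil$. For each value of $Y$, at most $2^\lambda$ words have a given value of $\lambda$. Split them into at most $2^{(\lambda-\lfloor nb\rfloor)_+}$ cells of at most $2^{\lfloor nb\rfloor}$ words each. Let $\Gamma$ consist of $\lambda$ and the index of the cell that contains $V$. Since $\Gamma$ is a function of $(V,Y)$,
\begin{equation}\label{eq:two}
\imath(V|Y,D,\Pi)=\imath(V|\Gamma,Y,D,\Pi)+\imath(\Gamma|Y,D,\Pi).
\end{equation}

Given $(\Gamma,Y)$, the vector $V$ takes at most $2^{nb}$ values. Apply Theorem~\ref{thm:main} with output $(\Gamma,Y)$. By Proposition~\ref{prop:g} and (F4), the first term of \eqref{eq:two} has mean at most $g(b)+\log e+\Delta_n$. It thus exceeds $t$ with probability at most $(g(b)+\Delta_n+2)/t$.

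For the second term, note that $\Pr\{\lambda>2n\}\le2^{-n}$ by (F4). Give each value of $\Gamma$ with $\lambda\le2n$ the weight $2^{-(\lambda-\lfloor nb\rfloor)_+}/(2n+1)$. These weights sum to at most 1. By (F4), except with further probability $2^{-t}$, the second term is at most
\[
(\lambda-\lfloor nb\rfloor)_++\log(2n+1)+t\le(\imath-nb)_++2t .
\]
\end{IEEEproof}

Let $g_j$ be the equivocation function of user $j$. Put $E_n=\max_jg_j(b_j)+\Delta_n+2$ and $t=\sqrt{nE_n}$, so that $t=o(n)$. For large $n$, Lemma~\ref{lem:point} applies to each user, with exceptional probability at most $\epsilon=E_n/t+2^{-t}+2^{-n}\to0$.

From now on, $V$, $D$ and $\Pi$ collect the variables of all users. Let $b_S=\sum_{j\in S}b_j$, and define the excess
\[
\chi=\max_{S}\,(\imath_S-nb_S)\ge0,
\]
where the empty set contributes 0. We claim that, for any $(V,Y)$ independent of the codewords and interleavers,
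\begin{equation}\label{eq:claim}
\imath(V|Y,D,\Pi)\le(4^J-1)(\chi+t),
\end{equation}
except with probability $(2^J-1)\epsilon$.

For $J=1$ this follows from the lemma. For $J>1$, let $Y^*=(Y,D_1,\Pi_1)$. For each $S\subseteq\{2,\dots,J\}$, let $S'=\{2,\dots,J\}\setminus S$, and apply the lemma to user 1 with output $(V_{S'},Y)$. We have
\[
\imath(V_S|V_1,V_{S'},Y^*)=\imath_S,\qquad \imath(V_1|V_{S'},Y)+\imath_S=\imath_{S\cup\{1\}} .
\]
Hence, except with probability $2^{J-1}\epsilon$, all these sets $S$ satisfy
\begin{equation}\label{eq:ind}
\imath(V_1,V_S|V_{S'},Y^*)\le\max\{\imath_S,\ \imath_{S\cup\{1\}}-nb_1\}+3t\le nb_S+\chi+3t .
\end{equation}

Dropping $V_1$ can only decrease the left side. Thus users $2,\dots,J$ with output $Y^*$ have excess at most $\chi+3t$. The pair $(V_2,\dots,V_J;Y^*)$ is independent of their codewords and interleavers. By induction, except with further probability $(2^{J-1}-1)\epsilon$,
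\[
\imath(V_2,\dots,V_J|Y,D,\Pi)\le(4^{J-1}-1)(\chi+4t).
\]
Given $V_2,\dots,V_J$, the scramblers and interleavers of these users are independent of $(V_1,Y^*)$. The case $S=\emptyset$ of \eqref{eq:ind} therefore gives
\[
\imath(V_1|V_2,\dots,V_J,Y,D,\Pi)\le\chi+3t .
\]
Adding the last two bounds proves \eqref{eq:claim}.

Outside the event in \eqref{eq:mac}, we have $\chi=0$. List the tuples of codewords whose posterior probability is at least $2^{-(4^J-1)t}$. The list has at most $2^{(4^J-1)t}$ entries. By \eqref{eq:claim}, the probability that $\chi=0$ and the true tuple is missing is at most $(2^J-1)\epsilon$.

Take $\kappa_n=\lceil4^Jt\rceil$, and suppose that the receiver is told the values of each user's $\kappa_n$ random checks on its codeword. A wrong tuple agrees with these values with probability at most $2^{-\kappa_n}$. Hence some wrong tuple of the list agrees with probability at most $2^{-t}$.

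Given these values, each codeword is uniform on a known coset of the subcode defined by the added checks. A known shift is absorbed by the uniform scrambler, so all cosets have the same MAP error probability as the subcode itself. This proves \eqref{eq:mac} with $\epsilon_n=(2^J-1)\epsilon+2^{-t}$ for large $n$. For the remaining $n$, take $\epsilon_n=1$.

\end{document}
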